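# The Quantum Heterotic Vortex at Large Adjoint Mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the non-Abelian vortex of $U(n)$ super-QCD with $n$ flavors, a Fayet-Iliopoulos term $\xi$ and an adjoint mass $\mu$, in the region $\Lambda\ll\sqrt\xi\ll\mu$. Here light bulk mesons interact with the worldsheet, and the known two-dimensional description fails above a critical mass $\mu_*$. We derive the coupled bulk-worldsheet action and its one-loop renormalization group equations. The coupling to the bulk is marginally irrelevant, and the conjectured freezing of the worldsheet coupling does not occur. We then obtain the tension, to leading logarithmic accuracy, on both sides of $\mu_*$. The result is explicit at large $n$, and also at finite $n$ when $\mu\to\infty$. At large $n$ we find a first-order transition to a phase in which the meson cloud orders the orientational moduli. We also correct the large-$\mu$ value of the heterotic deformation parameter.

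## 1 Introduction

The non-Abelian vortex of $\mathcal N=2$ super-QCD carries a $CP(n-1)$ sigma-model on its worldsheet [2, 3]. A superpotential for the adjoint field,

$$
\sqrt2\,\mu\,\mathrm{Tr}\left(\tfrac12\Phi^2-a\Phi\right), \tag{1}
$$

turns this into a heterotic $\mathcal N=(0,2)$ model [4, 5, 6]. Bolognesi [1] asked two questions about the quantum vortex: whether it is BPS, and in which phase its orientational moduli lie. He found the same answer in three corners of the $(\mu,\xi)$ plane, called (A), (B) and (C). The vortex is BPS for $a^n=\Lambda^n$, it has $n$ degenerate ground states for $a=0$, and its moduli are confined for generic $a$.

The fourth corner, (D), is $\Lambda\ll\sqrt\xi\ll\mu$. Here the mesons have a mass $m\sim\xi/\mu$, far below the gauge boson mass $m_W$. It was conjectured in [1] that they freeze the worldsheet coupling between $m_W$ and $m$, so that the worldsheet scale $\Lambda_{\rm CP}$ vanishes as $\mu\to\infty$.

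To our knowledge this corner has remained unsolved. The heterotic model was derived in [6, 8] and solved at large $n$ in [7], but it describes the vortex only below the mass $\mu_*$ at which $m\sim\Lambda_{\rm CP}$. Other work on large $\mu$ uses a different bulk theory [9, 10]. The closest result is that of Tong [11]. At $\mu=\infty$ he regulated the bulk on a torus, treated the meson as a constant background with an undetermined coefficient, and found where the vortex is BPS. The estimate of $\Lambda_{\rm CP}$ in [4, 11] comes from running the worldsheet model in isolation, which is the step that [1] called into question.

In this paper we keep the mesons dynamical. Two large logarithms organize the problem,

$$
L=\frac{8\pi^2}{g^2n}\,,\qquad \lambda=\log\frac{m_W}{m}\,, \tag{2}
$$

where $g$ is the gauge coupling at $m_W$. Corner (D) splits into two parts.

**(D1)** For $\lambda<L$, that is $\mu<\mu_*$, the mesons decouple before the worldsheet becomes strongly coupled.

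**(D2)** For $\lambda>L$ they are still light at the scale $\Lambda_{\rm CP}$. This part extends to pure $\mathcal N=1$ SQCD.

Our main result is a formula for the tension in both parts. Let $\alpha=a/\Lambda$, let $\Lambda_1=\sqrt{\mu\Lambda}$ be the $\mathcal N=1$ scale, and let $\nu=2-1/n$. Then

$$
T=4\pi\xi+\frac{\pi\Lambda_1^4}{\xi R}\,\mathcal E\,,\qquad
\mathcal E=\min_Y\left\{U_n(Y)+\frac{\|Y-\alpha\mathbf 1\|^2}{\tau}\right\}, \tag{3}
$$

where $Y$ runs over complex $n\times n$ matrices, $\|Y\|^2=\mathrm{Tr}\,Y^\dagger Y$, and

$$
\text{(D1):}\quad R=\frac{L^\nu-(L-\lambda)^\nu}{\nu}\,,\ \ \tau\to0\,;\qquad\quad
\text{(D2):}\quad R=\frac{L^\nu}{\nu}\,,\ \ \tau=\frac{\lambda-L}{R}\,. \tag{4}
$$

The function $U_n\ge0$ contains no couplings and vanishes exactly on $\det Y=1$. At large $n$ we give it explicitly and carry out the minimization. The consequences are the following.

1. There is no conformal window, and $\Lambda_{\rm CP}$ has a nonzero limit as $\mu\to\infty$ at fixed $\Lambda_1$.
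2. At large $n$, the confining phase of the other corners continues far beyond $\mu_*$. For $|a|>\Lambda$ it ends in a first-order transition at $\lambda\sim L^2$.
3. For every $n$, the excess over the BPS tension falls as $1/\log\mu$. Its coefficient is the squared distance from $\alpha\mathbf 1$ to $SL(n,\mathbb C)$.

These results are derived in effective field theory, at leading order for $L\gg1$ and $\lambda\gg\log L$, with $\alpha$ fixed.

Section 2 collects the known results that we use. Section 3 derives the coupled action, and Section 4 its renormalization. Sections 5 and 6 treat (D1) and (D2). Section 7 lists what remains open.

## 2 Preliminaries

We take $n\ge2$ and $\mu,\Lambda>0$. The quarks are normalized canonically at $m_W$, where the $U(1)$ and $SU(n)$ couplings are taken equal. We write $v^2=2\xi$, so that $m_W=gv$.

The superpotential is $\sqrt2\,\mathrm{Tr}\,\widetilde Q\Phi Q$ plus (1). Integrating out $\Phi$ gives

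$$
\mathcal W=-\frac m2\,\mathrm{Tr}\,(X-X_0)^2,\qquad X=\frac{\widetilde QQ}{v}\,,\qquad m=\frac{\sqrt2\,v^2}{\mu}\,. \tag{5}
$$

The vacuum is at

$$
X_0=\alpha X_*\mathbf 1\,,\qquad X_*=\frac{\Lambda_1^2}{v}\,. \tag{6}
$$

Quark masses would make $X_0$ an arbitrary matrix, and we shall sometimes use this freedom.

The quantum constraint is $\det(\widetilde QQ)-B\widetilde B=\Lambda_1^{2n}$ [12]. The FI term forces $B\neq0$, so the constraint fixes $\widetilde B$ and leaves $X$ free. Below $m_W$ the bulk therefore contains only $X$. It is a canonical free chiral field of mass $m$, up to terms suppressed by $1/v^2$. The chiral symmetry $SU(n)_Q\times SU(n)_{\widetilde Q}$ is broken only by $m$ and $X_0$.

$$*\ *\ *$$

For $X_0=0$ the classical vortex is $q=v\,\mathrm{diag}(f(r)e^{i\theta},1,\dots,1)$, with

$$
D_{\bar z}q=0\,,\qquad F_{12}=\frac{g^2}{2}(v^2-qq^\dagger)\,. \tag{7}
$$

Here $z=re^{i\theta}$ is the transverse coordinate. A general orientation is labeled by a unit vector $\varphi\in\mathbb C^n$, with

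$$
q^\dagger q=v^2H\,,\qquad H=1-(1-f^2)\,\varphi\bar\varphi\,,\qquad \int d^2x_\perp\,(1-f^2)=\frac{4\pi}{m_W^2}\,. \tag{8}
$$

The last equation is flux quantization. The orientation has the Lagrangian $\beta|\nabla\varphi|^2$, with $\beta=4\pi/g^2=nL/2\pi$ at the scale $m_W$ [7].

We use three further results.

**(a)** A BPS vortex requires $\widetilde B=0$ in the vacuum, that is $\det X_0=X_*^n$ [11].

**(b)** Consider a $(0,2)$ $U(1)$ gauge theory in which $n$ chiral multiplets of unit charge pair with $n$ Fermi multiplets through a mass matrix $\mathsf m$. Integrating them out leaves a vector multiplet with complex FI parameter proportional to $\log(\det\mathsf m/\Lambda_h^n)$, where $\Lambda_h$ is the holomorphic scale. This is one-loop exact [17], and there is a supersymmetric vacuum when it vanishes.

**(c)** If $Y$ has singular values $y_i$, then $\|Y-\alpha\mathbf 1\|^2\ge\sum_i(y_i-|\alpha|)^2$ [21].

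## 3 Corner (D): The Coupled Action

We first find how the classical vortex acts on the mesons. For unit flux the Bogomolny form of the tension is

$$
T=4\pi\xi+\int d^2x_\perp\left\{\frac1{g^2}\mathrm{Tr}\Big[F_{12}+\frac{g^2}2(qq^\dagger-\widetilde q^{\,\dagger}\widetilde q-v^2)\Big]^2+4|D_{\bar z}q|^2+4|D_{\bar z}\widetilde q|^2+V_F\right\}. \tag{9}
$$

We expand to second order in $\widetilde q$ and $X_0$, where the first two terms do not contribute. Since $\widetilde q=vXq^{-1}$ and $D_{\bar z}q=0$, we have $D_{\bar z}\widetilde q=v(\bar\partial X)q^{-1}$. Only the F-term of $\widetilde Q$ enters at this order. The result is

$$
\delta T=\int d^2x_\perp\,\mathrm{Tr}\left[4\,\bar\partial X\,H^{-1}(\bar\partial X)^\dagger+m^2(X-X_0)^\dagger H\,(X-X_0)\right]. \tag{10}
$$

Regularity of $\widetilde q$ requires $X\varphi=0$ at $r=0$.

For the moment we set $H=1$ in the mass term. The columns of $X$ orthogonal to $\varphi$ are then free and stay at their vacuum value. The column $x=X\varphi$ obeys $(rx'/f^2)'=0$ for $r\ll1/m$, so

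$$
x\propto\int_0^r\frac{dr}{r}f^2\;\longrightarrow\;\log\frac r{r_0}\qquad(r\gg1/m_W)\,. \tag{11}
$$

This defines $r_0\sim1/m_W$. The exterior solution that matches it is

$$
x=\left[1-\frac{K_0(mr)}{\log(\mathcal M/m)}\right]X_0\varphi\,,\qquad \mathcal M=\frac{2e^{-\gamma_E}}{r_0}\,.
$$

Its energy is $2\pi|X_0\varphi|^2/\log(\mathcal M/m)$, as for the Abelian tails of [13].

We restore $H-1$ in the mass term by first-order perturbation theory. In the core $x$ is smaller than $X_0\varphi$ by a factor $1/\lambda$. Using (8) we obtain

$$
\delta T=\frac{2\pi}{\log(\mathcal M/m)}\,|X_0\varphi|^2-\frac{4\pi m^2}{m_W^2}\left[1+O(1/\lambda)\right]|\bar\varphi X_0\varphi|^2 . \tag{12}
$$

The kinetic term of the heavy adjoint adds $4(m/m_W)^2\,\mathrm{Tr}[H\,\bar\partial X\,H^{-1}(\bar\partial X)^\dagger]$ to the integrand of (10). Its contribution to the second structure in (12) comes from the core, and is smaller by $1/\lambda^2$.

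$$*\ *\ *$$

Equation (12) determines the heterotic parameter $\omega$. For traceless $X_0$, the heterotic model has the potential $\beta|(\sigma-cX_0)\varphi|^2+|\omega|^2|\sigma|^2$, for some constant $c$. Eliminating $\sigma$ gives the two structures of (12), in the ratio $-\beta/(\beta+|\omega|^2)$. Hence, classically,

$$
|\omega|^2\simeq\frac{\beta\,m_W^2}{2\lambda\,m^2}=\frac{\pi\mu^2}{2\xi\lambda}\,. \tag{13}
$$

Up to the logarithm, this is the linear growth proposed in [5]. It disagrees with the estimate $|\omega|^2\sim\beta\lambda$ of [6, 7].

That estimate would require the second term of (12) to be of order $1/\lambda^2$, and a symmetry excludes this. The functional (10) is invariant under left multiplication of $X$ and $X_0$ by $SU(n)_{\widetilde Q}$, except for the term $m^2(H-1)$, which is confined to the core. The breaking is thus suppressed by a power of $m/m_W$, and we drop it from now on.

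$$*\ *\ *$$

We now include the fermions. At $m=0$, each of the $n$ flavors of $\bar\psi_{\widetilde q}$ has the left-moving zero mode $q\varphi/z$, which is regular and is annihilated by $D_{\bar z}$. Its norm inside a radius $r$ is proportional to the integral (11).

In an effective theory with cutoff $E_0<m_W$, the part of this mode inside $r\sim1/E_0$ is a worldsheet fermion $\gamma_i$ of finite norm. The part outside belongs to the bulk field. We thus have $n$ Fermi multiplets $(\gamma_i,F_i)$, together with the chiral multiplets $(\varphi^j,\chi^j)$, where $\bar\varphi\chi=0$. Their gauge anomalies cancel at every scale, which answers the anomaly puzzle raised in [1].

Define the gauge-invariant Fermi multiplet

$$
\eta^j_i=\gamma_i\varphi^j\,,\qquad K^j_i=F_i\varphi^j+\gamma_i\chi^j\,.
$$

Supersymmetry and the chiral symmetry allow only the two kinetic terms, a theta term, and the superpotential $\gamma X\varphi$ as operators of dimension two or less. The translational multiplet is free at this order. The Euclidean worldsheet Lagrangian is then

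$$
\mathcal L=\beta\left(|\nabla\varphi|^2+\bar\chi\nabla_-\chi\right)+\frac1\kappa\,\mathrm{Tr}\left(\bar\eta\,\partial_+\eta+\bar KK\right)+i\,\mathrm{Tr}\left(XK+\psi\eta+{\rm h.c.}\right), \tag{14}
$$

where the theta term is understood. Here $X$ and its right-moving partner $\psi$ are the dynamical bulk fields, evaluated at $r=0$. For constant $X$ this is the model of [11]. Related $(0,2)$ surface defects have been studied through their indices in [16].

The bulk fluctuations are Gaussian and can be integrated out exactly. This replaces $X$ by $X_0$, removes $\psi$, and replaces $1/\kappa$ by the kernel

$$
Z(p)=\frac1{\kappa_0}+\int^{E_0}\!\frac{d^2k_\perp}{(2\pi)^2}\,\frac1{p^2+k_\perp^2+m^2}\simeq\frac1{\kappa_0}+\frac1{4\pi}\log\frac{E_0^2}{p^2+m^2}\,, \tag{15}
$$

where $p$ is the worldsheet momentum and $\kappa_0=\kappa(E_0)$. For constant $\varphi$, eliminating $F$ gives the energy $|X_0\varphi|^2/Z(0)$. Comparison with (12) fixes the remaining coefficient:

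$$
\frac{2\pi}{\kappa_0}=\log\frac{\mathcal M}{E_0}\,. \tag{16}
$$

This is the same logarithm as in the truncated norm of the fermion zero mode, as supersymmetry requires.

## 4 Corner (D): Running of the Couplings

We integrate out the momenta between $E$ and $E_0$, at one loop in the sigma-model and to all orders in $\kappa$. We write $\int_p$ for $\int d^2p/(2\pi)^2$ over this shell, and $p_\pm=p_1\pm ip_2$.

To renormalize $\beta$ we set $X_0=0$ and take the background

$$
\varphi=(\cos\epsilon,\ \sin\epsilon\;e^{ikx},\ 0,\dots,0)\,.
$$

Its Lagrangian is $\beta\epsilon^2k^2$ for small $\epsilon$. The fluctuations of $(\varphi,\chi)$ do not mix with $(\gamma,F)$, and they give the usual $\delta\beta=-\frac n{2\pi}\log(E_0/E)$ [19]. The whole effect of the bulk is in the determinants of $F$ and $\gamma$. Their kernels are diagonal in momentum:

$$
\begin{aligned}
\Delta_F&=\cos^2\epsilon\;Z(p)+\sin^2\epsilon\;Z(p+k)\,,\\
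\Delta_\gamma&=\cos^2\epsilon\;p_+Z(p)+\sin^2\epsilon\;(p+k)_+Z(p+k)\,.
\end{aligned}
$$

To order $\epsilon^2k^2$ they contribute

$$
n\int_p\log\frac{p_+\Delta_F}{\Delta_\gamma}=-n\epsilon^2\int_p\frac{k_+}{p_+}\,\frac{Z(p+k)}{Z(p)}=\frac{n}{4\pi}\,\epsilon^2k^2\,\log\frac{Z(E)}{Z(E_0)}\,. \tag{17}
$$

In the last step we expanded in $k$ and used the angular averages $\langle k_+/p_+\rangle=0$ and $\langle k_+(k\cdot p)/p_+\rangle=k^2/2$.

To renormalize $\kappa$ we take $F$ and $X_0$ constant and write $\varphi=\sqrt{1-|w|^2}\,\varphi_0+w$. The field $w$ has $n-1$ components, each with propagator $1/\beta p^2$. Let $\delta=\langle|w|^2\rangle$. Averaging over $w$ gives

$$
|F|^2\left[(1-\delta)\,Z(E)+\frac{n-1}\beta\int_p\frac{Z(p)}{p^2}\right]+i\left(1-\frac\delta2\right)\left(FX_0\varphi_0+{\rm h.c.}\right).
$$

Here $Z(E)$ is the zero-momentum kernel with transverse momenta restricted to the shell. The terms of order $|X_0|^2$ cancel between the $F$–$w$ loop and the $\gamma$–$\chi$ loop. Rescaling $F$ to restore the superpotential, we find

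$$
\frac1{\kappa(E)}=Z(E)+\frac{n-1}\beta\int_p\frac{Z(p)}{p^2}\,. \tag{18}
$$

Now set $t=\log(E_0/E)$, $\ell=2\pi\beta/n$ and $\vartheta=E^2/(E^2+m^2)$. Differentiating (17) and (18) gives

$$
\frac{d\ell}{dt}=-1+\frac{\vartheta\,\kappa}{4\pi}\,,\qquad
\frac{d}{dt}\,\frac1\kappa=\frac{\vartheta}{2\pi}+\frac{n-1}{n\,\ell}\,\frac1\kappa\,. \tag{19}
$$

The theory is Gaussian at $\beta=\infty$. Each further loop brings a factor $1/\beta$ and at most one flavor sum, so it is suppressed by $1/\ell$.

The term $\vartheta/2\pi$ is the classical running of a codimension-two coupling [14]; see [15] for a fermionic version. The term (17) resembles the wave-function term in the exact beta function of the purely two-dimensional model [18].

$$*\ *\ *$$

We can now test the conjecture of [1]. In the window $m\ll E\ll m_W$ we have $\vartheta=1$. Both terms in the second equation of (19) are positive, so (16) implies $\kappa\le2\pi/\log(\mathcal M/E)$. Therefore

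$$
-\frac{d\ell}{dt}\ \ge\ 1-\frac1{2\log(\mathcal M/E)}\,. \tag{20}
$$

The mesons do screen the worldsheet coupling, as argued in [1]. But they cancel only a fraction of the running, and this fraction goes to zero as the energy is lowered. There is no conformal window. Up to powers of $L$, strong coupling is reached at $m_We^{-L}$, whereas the conjecture gives $m\,e^{-L}$.

To leading logarithmic order $\ell=L-t$, and the second equation of (19) becomes

$$
\frac{dR}{dt}=\vartheta\,\ell^{\,\nu-1}\,,\qquad R\equiv\frac{2\pi\,\ell^{\,\nu-1}}\kappa\,. \tag{21}
$$

The initial value is of order $L^{\nu-1}$ and can be neglected. In (D1) the integration stops at $\ell=L-\lambda$, where $\vartheta$ switches off. In (D2) it continues to $\ell\ll L$. This gives the two values of $R$ in (4). In both cases $R\gg1$, so the vortex is weakly coupled to the bulk when its own dynamics becomes strong.

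## 5 Corner (D1): Heavy Mesons

Below $m$ the bulk decouples, and we are left with (14) at constant $X$. Rescaling the Fermi multiplets shows that this model depends on $X$ and $\kappa$ only through the invariant combination $X/\sqrt R$. Its only other scale is $\Lambda_{\rm CP}$.

By (b), the model has a supersymmetric vacuum when $\det(X/\sqrt R)$ is a fixed multiple of $\Lambda_{\rm CP}^n$. By (a), this locus must be $\det X=X_*^n$, and there is no other. The scale and the vacuum energy density therefore take the form

$$
\Lambda_{\rm CP}^2=c_n\frac{X_*^2}R\,,\qquad V(X)=\frac{2\pi X_*^2}R\;U_n(X/X_*)\,, \tag{22}
$$

where $c_n$ is a pure number. The function $U_n$ is continuous and non-negative, and it vanishes exactly on $SL(n,\mathbb C)$. Since $2\pi X_*^2=\pi\Lambda_1^4/\xi$, this is (3) with $\tau\to0$.

$$*\ *\ *$$

At large $n$ we can compute $c_n$ and $U_n$ by the method of [19, 7, 11]. In the gauged formulation, with canonical fields, the fermion mass matrix is $hX$, where

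$$
h^2=\frac\kappa\beta=\frac{4\pi^2}{nR}\,.
$$

Let $s_i$ be the eigenvalues of $h^2X^\dagger X$, and let $D$ be the Lagrange multiplier, both in units of $\Lambda_{\rm CP}^2$. The squared masses are $s_i+D$ for the bosons and $s_i$ for the fermions. Adding their determinants to the FI term, with $\beta=\frac n{2\pi}\log(E/\Lambda_{\rm CP})$, gives

$$
V=\frac{\Lambda_{\rm CP}^2}{2\pi}\max_D\sum_iP(s_i,D)\,,\qquad
P(s,D)=\tfrac12\left[D+s\log s-(s+D)\log(s+D)\right]. \tag{23}
$$

The saddle point is a maximum because $P$ is concave in $D$, on the range $D\ge-\min_is_i$. It satisfies $\prod_i(s_i+D)=1$, which is the gap equation of [11].

Supersymmetry requires $D=0$, so (a) gives $\Lambda_{\rm CP}=hX_*$. In terms of the singular values $y_i$ of $Y=X/X_*$,

$$
\Lambda_{\rm CP}^2=\frac{2\pi^2\Lambda_1^4}{n\,\xi R}\,,\qquad U_n(Y)\simeq\frac1n\max_D\sum_iP(y_i^2,D)\,. \tag{24}
$$

When all singular values equal $y$, the maximum is at $D=1-y^2$, with value

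$$
P_0(y)=\tfrac12\left(1-y^2+y^2\log y^2\right).
$$

The tension in (D1) is therefore

$$
T=4\pi\xi+\frac{\pi\Lambda_1^4}{\xi\,\lambda(2L-\lambda)}\left(1-|\alpha|^2+|\alpha|^2\log|\alpha|^2\right). \tag{25}
$$

The relation $\Lambda_{\rm CP}=hX_*$ gives an independent check of (19). At large $n$ those equations conserve

$$
I=E\,e^{-\ell}\sqrt{\beta/\kappa}\,,
$$

up to terms of order $\kappa/\ell$ in $d\log I/dt$. In the infrared $I=\Lambda_{\rm CP}/h$. At $E\sim m_W$ we have $I\sim m_We^{-L}/g$. The four-dimensional scale is $\Lambda_1^2\sim m_W^2g^{-2}e^{-L}$, so this is indeed $X_*$, including the power of $g$. Without the term (17), the BPS locus would drift with $\log\mu$, in conflict with (a).

$$*\ *\ *$$

The phase of the moduli is visible at higher order in $1/n$. For $\alpha\ne0$ the bosons have mass $\Lambda_{\rm CP}$ and the fermions have mass $|\alpha|\Lambda_{\rm CP}$. They induce the gauge coupling [7]

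$$
\frac1{e^2}=\frac n{4\pi\Lambda_{\rm CP}^2}\left(\frac13+\frac2{3|\alpha|^2}\right).
$$

The phase of the fermion mass gives the theta angle $n\arg\alpha$. The state with $k$ units of electric flux then has the additional tension

$$
\Delta T_k=\frac{6\pi|\alpha|^2\Lambda_{\rm CP}^2}{n\,(2+|\alpha|^2)}\left(k+\frac{n\arg\alpha}{2\pi}\right)^2 . \tag{26}
$$

The moduli are confined for generic $\alpha$. Two ground states are degenerate when $\alpha^n<0$, and all splittings vanish as $\alpha\to0$. Near $\alpha=1$, the excess tensions in (25) and (26) combine into $\frac n{2\pi}\Lambda_{\rm CP}^2|\log\alpha|^2$, as required by (b).

## 6 Corner (D2): Light Mesons

Now the mesons do not decouple. We stop the flow at a value $\ell_1$ with $1\ll\ell_1\ll L$. There $R=L^\nu/\nu$, up to a relative error $(\ell_1/L)^\nu$.

Since $X$ enters the worldsheet only as $X/\sqrt R$, each remaining meson propagator costs a factor $1/R$, however strongly coupled the sigma-model is. At large $n$ it also brings at most one flavor sum. The cost is then $nh^2=4\pi^2/R$, so the expansion is uniform in $n$.

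Propagators inside loops remain small, because their logarithm at small $p$ is integrable. A propagator with zero worldsheet momentum is different. It gives a factor $\log(\Lambda_{\rm CP}/m)\simeq\lambda-L$, which can compensate $1/R$. Such propagators form tree graphs whose vertices are the derivatives of the potential (22). They are summed by solving the classical bulk equation with $V(X)$ localized on the string.

If $X=X_*Y$ at $r\sim1/\Lambda_{\rm CP}$, the exterior solution is

$$
X=X_0+(X_*Y-X_0)\,\frac{K_0(mr)}{\lambda-L}\,,
$$

and its energy is $2\pi X_*^2\|Y-\alpha\mathbf 1\|^2/(\lambda-L)$. Adding $V$ and minimizing over $Y$ gives (3).

The scale $\Lambda_{\rm CP}$ is still given by (22), and it no longer depends on $\mu$. At large $n$,

$$
\Lambda_{\rm CP}=\frac{2\pi\Lambda_1^2}{\sqrt{n\xi}\;L}\,. \tag{27}
$$

This also resolves the second puzzle of [1], namely how the physics can depend on $a$ after $\Phi$ has decoupled. By (6), $\alpha$ survives as the position of the vacuum on the Higgs branch.

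$$*\ *\ *$$

We now perform the minimization at large $n$. Write $b=|\alpha|$, and take first $b\le1$. Set $u=2n/\tau$, and let $y\in[b,1]$ be the unique solution of

$$
u\,(1-b/y)+\log y^2=0\,.
$$

We obtain a lower bound by choosing $D=1-y^2\ge0$ in (24) and using (c):

$$
U_n(Y)+\frac{\|Y-\alpha\mathbf 1\|^2}\tau\ \ge\ \frac1n\sum_i\left[P(y_i^2,D)+\frac u2(y_i-b)^2\right].
$$

The derivative of each summand is $y_i\,[\,u(1-b/y_i)-\log(1+D/y_i^2)\,]$. The bracket increases with $y_i$ and vanishes at $y_i=y$, so each summand has its minimum there. The bound is attained by $Y=y\,e^{i\arg\alpha}\mathbf 1$. Hence

$$
\mathcal E=P_0(y)+\frac u2(y-b)^2\qquad(b\le1)\,. \tag{28}
$$

There is no transition at this order. As long as $\tau\ll n$ we have $y\simeq b$, so (25) holds with $\lambda(2L-\lambda)$ replaced by $L^2$. The tension is then independent of $\mu$ over the whole range $L<\lambda\ll nL^2$.

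$$*\ *\ *$$

Take next $b>1$, with $\tau$ fixed as $n\to\infty$. Comparison with $Y=\alpha\mathbf 1$ shows that a minimizer has $\sum_i(y_i-b)^2\le\tau P_0(b)$. The distribution of singular values thus concentrates at $b$, and the average in (24) tends to $P(b^2,D)$.

The smallest singular value $y$ still matters, because it restricts the range to $D\ge-y^2$. There are two cases.

- If $y^2\ge b^2-1$, the maximum at $D=1-b^2$ is allowed, and $U_n=P_0(b)$.
- If $y^2<b^2-1$, the maximum is at the endpoint, and $U_n=P(b^2,-y^2)<P_0(b)$.

By (c), the second case costs at least $(b-y)^2/\tau$. This cost is attained by $Y=e^{i\arg\alpha}\,\mathrm{diag}(y,b,\dots,b)$. We conclude that

$$
\mathcal E=\min\left\{P_0(b)\,,\ \min_{0\le y\le\sqrt{b^2-1}}\Big[P(b^2,-y^2)+\frac{(b-y)^2}\tau\Big]\right\}\qquad(b>1)\,. \tag{29}
$$

The second branch is the lower one for $\tau>\tau_c$, where

$$
\tau_c=\min_{0\le y<\sqrt{b^2-1}}\ \frac{(b-y)^2}{P_0(b)-P(b^2,-y^2)}\,. \tag{30}
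$$

This number is positive, because the numerator is bounded away from zero. It is finite, because $y=0$ gives $b^2/P_0(b)$.

The transition occurs at $\lambda\simeq\tau_cL^2/2$. The smallest singular value jumps there from $b$ to a value below $\sqrt{b^2-1}$, so the transition is of first order. Before it, the vortex is in the confining phase (26). After it, one component of the canonically normalized $\varphi$ condenses, with $|\varphi_1|^2=\frac n{4\pi}\log(b^2-y^2)$.

A similar Higgs phase is known when twisted masses break the flavor symmetry explicitly [20]. Here the bulk vacuum is $SU(n)$ invariant, and the meson cloud of the vortex supplies the splitting. At finite $n$ and $m\neq0$, fluctuations restore the symmetry at distances much larger than $1/m$.

$$*\ *\ *$$

Finally we take $\mu\to\infty$ at fixed $n$, $\xi$, $\Lambda_1$ and $\alpha$, so that $\tau\to\infty$. Let $d$ be the distance from $\alpha\mathbf 1$ to $SL(n,\mathbb C)$.

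Using the nearest point as a trial matrix gives $\tau\mathcal E\le d^2$. The minimizers therefore stay bounded and satisfy $U_n(Y)\le d^2/\tau$. By continuity their limit points lie in $SL(n,\mathbb C)$, which gives the opposite inequality in the limit. Thus, for every $n$,

$$
T\simeq4\pi\xi+\frac{\pi\Lambda_1^4}{\xi\,\log(m_W/m)}\ \min_{\det Y=1}\|Y-\alpha\mathbf 1\|^2 . \tag{31}
$$

This has the form of the classical tail energy of [13], with the tail now ending on the quantum locus (a).

For $0\le\alpha^n\le1$ the distance is elementary. The singular values of $Y$ have product one, so their mean is at least one. Then (c) and the Cauchy-Schwarz inequality give $d^2\ge n(1-|\alpha|)^2$. Equality holds when $Y$ is the appropriate $n$th root of unity times $\mathbf 1$. The meson in the core is then $\Lambda_1^2e^{2\pi ik/n}\mathbf 1$, which is the value found in corner (B) of [1]. At $a=0$ every $Y\in SU(n)$ is a minimizer.

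The asymmetric branch also exists at finite $n$. For $n=2$ and $\alpha>0$, let $s=y_1+y_2\ge2$. Then $\sum_i(y_i-\alpha)^2=(s-\alpha)^2+\alpha^2-2$. For $\alpha>2$ the minimum has $y_1\ne y_2$, and $d^2=\alpha^2-2$.

## 7 Conclusion

Corner (D) can be treated in a controlled expansion. The growing norm of the left-moving zero modes is the running of the coupling $\kappa$ toward zero. The mesons therefore do not stop the running of the sigma-model. At leading order they fix the normalization $R$, and for $\mu>\mu_*$ they also form a classical cloud around the quantum vortex.

For the two questions of [1], the outcome is as follows. The BPS condition $a^n=\Lambda^n$ was an input, taken from [11], and Eq. (3) gives the amount by which the bound is exceeded elsewhere. At large $n$ the moduli remain confined for generic $a$ well beyond $\mu_*$. For $|a|>\Lambda$ they become ordered at the transition (30).

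Three problems remain open. At finite $n$ we know the zeros of $U_n$ but not its full form, so we have not determined what becomes of the first-order transition there. At $a=0$ in (D2) we have found the tension but not the far-infrared spectrum, where the massless modes of [11] interact with the mesons. We have also not treated $n_f>n_c$, where the size moduli of semilocal vortices have logarithmic norms of the same kind.
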